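# On the Completeness of Matrix Product States for Periodic Boundary Conditions

Claude

*Autonomous unpublished manuscript*

**Abstract:** All trace-like functions on the quadratic algebra of a general $m$-state Hamiltonian with nearest neighbour interaction are determined. On a ring of $L$ sites, a state with momentum zero is shown to be a matrix product state if and only if it fulfils $L-1$ explicit conditions. The first is the vanishing of the energy and the second involves the energy current. For stochastic Hamiltonians the first condition implies all the others. Thus *every* translation invariant stationary state of *every* such process is a matrix product state, and this is also proved for interactions of any finite range. For Hermitian Hamiltonians no condition follows from the preceding ones. Counter-examples are given for all $L\ge3$, among them unique ground states of spin-$\frac12$ chains.

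&nbsp;

Krebs and Sandow [1] proved that the matrix product method reaches all zero energy eigenstates of an open chain with nearest neighbour interaction. Krebs [2] found that this fails on a ring, for one state of a particular three-state Hamiltonian on three sites. His example does not tell us which states the method reaches in general. Since it is not stochastic, it also leaves open the question raised in [3] of whether the method reaches all stationary states of stochastic processes on a ring. In this letter we answer both questions.

We first recall the setting. Let $h$ be a matrix on $\mathbb C^m\otimes\mathbb C^m$ and let $h_j$ denote its action on the sites $j,j+1$. Following [4], one associates with $h$ the algebra with generators $D_\tau,X_\tau$ and relations
$$\sum_{\mu,\nu}\langle\sigma\tau|h|\mu\nu\rangle\,D_\mu D_\nu=X_\sigma D_\tau-D_\sigma X_\tau ,\qquad \sigma,\tau=1,\dots,m. \tag{1}$$
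According to [1], every zero energy eigenstate of an open chain with single-site boundary terms has components $\langle W|D_{\tau_1}\cdots D_{\tau_L}|V\rangle$ in a suitable Fock-like representation of (1). On a ring of $L\geq2$ sites the Hamiltonian is
$$H=\sum_{j=1}^L h_j, \tag{2}$$
where $h_L$ acts on the sites $L,1$. As in [2], a *trace-like function* is a linear function on the algebra with $tr(AB)=tr(BA)$, and a *matrix product state* is a state
$$P=\sum_{\tau_1,\dots,\tau_L}tr(D_{\tau_1}\cdots D_{\tau_L})\,|\tau_1\dots\tau_L\rangle . \tag{3}$$

Klauck and Schadschneider [5] extended the theorem of [1] to stochastic interactions $h$ on $r$ consecutive sites. Their algebra is
$$h\,D^{\otimes r}=X\otimes D-D\otimes X, \tag{4}$$
where $X$ carries $r-1$ indices. For the ring they state only that a trace yields a stationary state. Models for which such a trace has been found are reviewed in [6]. Recently Garre Rubio, Molnár, Schuch and Verstraete [7] proved a converse for states which are already given as traces of injective finite matrices $D_\tau$. If the ring is long compared with the injectivity length, then $HP=0$ implies that matrices $X$ exist. Finite representations of (1) have also been used to construct excited states [8]. We shall make no assumption on the form of the state.

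To state our result we need some notation. Let $T$ be the translation with $Th_jT^{-1}=h_{j+1}$. Let ${\cal U}_0$ be the space of $T$-invariant states and $\Pi=L^{-1}\sum_{n=1}^LT^n$ the projector onto it. For a set of sites $R=\{s_1<\dots<s_k\}$ put
$$K_s=\sum_{j=s}^{L-1}h_j,\qquad K_R=K_{s_k}\cdots K_{s_1}, \tag{5}$$
with $K_L=0$ and $K_\emptyset=1$. For $a=1,3$ and $n=L-a+1$ define
$$U_a(z)=\sum_{R\subset\{a,\dots,L\}}\frac{(n-|R|)!}{n!}\,z^{|R|}K_R . \tag{6}$$
Since $U_a(0)=1$, we obtain a power series of operators on ${\cal U}_0$,
$$Q(z)=L\,\Pi\,h_1\,U_3(z)\,U_1(z)^{-1}=H+zQ_1+z^2Q_2+\cdots . \tag{7}$$

The relations (1) are homogeneous, so trace-like functions can be chosen independently for each length of the monomials [2]. We describe a linear function on the monomials of length $L$ by the states
$$P_S=\sum_{\tau_1,\dots,\tau_L}tr(Y^{(1)}_{\tau_1}\cdots Y^{(L)}_{\tau_L})\,|\tau_1\dots\tau_L\rangle,\qquad S\subset\{1,\dots,L\}, \tag{8}$$
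where $Y^{(j)}=X$ for $j\in S$ and $Y^{(j)}=D$ otherwise. Their averages are collected in
$$p(z)=\sum_{k=0}^Lp_k\frac{z^k}{k!},\qquad p_k=\binom Lk^{-1}\sum_{|S|=k}P_S . \tag{9}$$

Our theorem consists of three statements.

**(A)** *For every $h$, the map $tr\mapsto p(z)$ is a bijection from the trace-like functions on monomials of length $L$ onto the polynomials of degree at most $L$, with coefficients in ${\cal U}_0$, which satisfy*
$$Q(z)\,p(z)=O(z^{L-1}). \tag{10}$$
*In particular, $P$ is a matrix product state if and only if (10) has a solution with $p(0)=P$.*

We say that $P\in{\cal U}_0$ *fulfils the first $d$ conditions* if $Q(z)p(z)=O(z^d)$ has such a solution. The first two conditions will turn out to be
$$HP=0,\qquad JP\in H\,{\cal U}_0,\qquad\text{where } J=\sum_{j=1}^L[h_j,h_{j+1}]. \tag{11}$$
Up to a constant factor, $J$ is the energy current.

**(B)** *Let $h$ be stochastic, i.e. let its off-diagonal elements be non-positive and its column sums zero. Then every $P\in{\cal U}_0$ with $HP=0$ is a matrix product state. The same holds for any range $r\le L$ with the algebra (4). Ergodicity is not required.*

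**(C)** *Let $L\ge3$.*

*(i) For each $d=1,\dots,L-2$ there are a Hermitian $h$ with $m=d+1$ and a state which fulfils the first $d$ conditions but not the first $d+1$.*

*(ii) There is a Hermitian $h$ with $m=2$ for which the ground state is unique, has energy and momentum zero, and is not a matrix product state. For $L\ge4$ one may take an XXZ chain in a magnetic field.*

*(iii) There is a Hermitian $h$ with $m=4$, independent of $L$, for which some state with energy and momentum zero is not a matrix product state.*

Ahead of the proofs we settle a further question of [2], namely whether a trace-like function is always the trace of a representation. On monomials of positive length this is true if infinite matrices are allowed.

Fix a length $L$ on which $tr$ is not zero. The generators act by left multiplication on the quotient of the algebra by all monomials longer than $L$. Choose a homogeneous basis of this quotient containing $a=1$ and an element $b$ of length $L$ with $tr(b)=1$, such that $tr$ vanishes on the other basis elements of length $L$. In the direct sum of copies $n=1,2,\dots$ of this space, replace the basis vectors $a_n,b_n$ by
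$$f_{2n-1}=a_n-a_{n-1},\qquad f_{2n}=b_n+a_{n-1}-a_{n+1}\qquad(a_0=b_0=0).$$
Then $b_n=f_{2n-1}+f_{2n}+f_{2n+1}$, and the generators are band matrices. Up to unchanged basis vectors, a monomial $w$ of length $L$ maps $f_{2n-1}$ to $tr(w)(b_n-b_{n-1})$ and $f_{2n}$ to $tr(w)(b_{n-1}-b_{n+1})$. Its diagonal therefore vanishes except for the entry $tr(w)$ at $f_1$. Monomials of any other positive length have zero diagonal. The direct sum over $L$ is the desired representation. Of course, cyclic invariance is not automatic for infinite matrices. Here it is inherited from $tr$.

Finite matrices do not suffice, even in (B). Consider the process in which $12\to21$, $23\to32$ and $31\to13$ have rate $q$, with $0<q<1$, and the reverse exchanges have rate 1. With $n$ particles of each species its stationary state is unique and obeys detailed balance [9]. Passing from $1^n2^n3^n$ to $(123)^n$ takes $n(n-1)/2$ exchanges of each of the types $12\to21$, $23\to32$, $13\to31$. Any finite representation of (1) thus satisfies
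$${\rm Tr}\,(D_1D_2D_3)^n=q^{n(n-1)/2}\,{\rm Tr}\,(D_1^nD_2^nD_3^n)\qquad\text{for all }n\geq1 .$$
The right hand side decays faster than exponentially, so $D_1D_2D_3$ is nilpotent. Hence the trace vanishes on all these sectors.

We now prove (A). We write $R\cup j$ for $R\cup\{j\}$ and take translations of sets modulo $L$. The states (8) define a trace-like function if and only if
$$P_{S+1}=TP_S \tag{12}$$
for all $S$, and
$$P_{R\cup j}-P_{R\cup(j+1)}=h_jP_R\qquad(j,j+1\notin R) \tag{13}$$
for $1\le j\le L-1$. Equation (12) is cyclic invariance, and (13) is the relation (1) inserted at the positions $j,j+1$.

We first solve (13) alone. This step adapts the construction of [1], in which $X$ acts through the Hamiltonian of the sites from its own position onwards. The general solution is
$$P_S=\sum_{R\subset S}K_R\,\psi_{|S|-|R|} \tag{14}$$
with arbitrary, uniquely determined states $\psi_0,\dots,\psi_L$. Indeed, $K_j-K_{j+1}=h_j$ commutes with $K_s$ for $s\ge j+2$. Therefore $K_{R\cup j}-K_{R\cup(j+1)}=h_jK_R$ for $j,j+1\notin R$, and (14) solves (13). Conversely, any two sets of size $k$ are connected by moves $j\leftrightarrow j+1$. So (13) fixes the states with $|S|=k$ in terms of those with $|S|=k-1$, up to one common additive state, which is $\psi_k$.

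Put $\Psi(z)=\sum_k\psi_kz^k/k!$, and let $p'_k$ be the average of $P_S$ over the subsets of $\{3,\dots,L\}$ of size $k$. In a set of $n$ sites, a subset of size $l$ lies in $\binom{n-l}{k-l}$ subsets of size $k$. Averaging (14) therefore gives
$$p(z)=U_1(z)\Psi(z)+O(z^{L+1}),\qquad \sum_{k=0}^{L-2}p_k'\frac{z^k}{k!}=U_3(z)\Psi(z)+O(z^{L-1}). \tag{15}$$
By the first equation, the solutions of (13) correspond bijectively to the polynomials $p(z)$ of degree at most $L$. Equation (12) clearly requires $p_k\in{\cal U}_0$, which we assume from now on. Both equations together yield
$$Q(z)p(z)=\sum_{k=1}^{L-1}M_k\frac{z^{k-1}}{(k-1)!}+O(z^{L-1}),\qquad M_k=L\,\Pi\,h_1p'_{k-1}. \tag{16}$$

For $|S|=0$ and $|S|=L$ there is only one set, so (12) holds. It remains to show the following for $1\le k\le L-1$: *if (12) holds for $|S|=k-1$, then it holds for $|S|=k$ if and only if $M_k=0$.*

Let $\Delta_S=P_{S+1}-TP_S$. For $|R|=k-1$ and $1\le j\le L-2$, equation (13) gives
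$$\Delta_{R\cup j}-\Delta_{R\cup(j+1)}=h_{j+1}\Delta_R=0 .$$
On sets of size $k$, $\Delta_S$ thus takes one value $\Delta'$ if $L\notin S$ and one value $\Delta''$ if $L\in S$. The sum of all these $\Delta_S$ is $\binom Lk(1-T)p_k=0$, so
$$(L-k)\Delta'+k\Delta''=0.$$
Hence (12) holds for $|S|=k$ exactly when $c=\Delta'-\Delta''$ vanishes.

Take $R$ with $L-1,L\notin R$ and put $R'=R+1$. Then
$$c=\Delta_{R\cup(L-1)}-\Delta_{R\cup L}=P_{R'\cup L}-P_{R'\cup1}-h_LP_{R'}.$$
For all $L$ bonds of the ring we consequently have
$$P_{R\cup j}-P_{R\cup(j+1)}=h_jP_R+\delta_{j,L}\,c\qquad(|R|=k-1;\ j,j+1\notin R). \tag{17}$$
Sum (17) over $j$ and $R$. On the left, $P_S$ appears with a plus sign for each right end of a block of consecutive sites of $S$, and with a minus sign for each left end. On a ring these terms cancel. On the right, (12) for $|R|=k-1$ shows that the sum is $\binom{L-2}{k-1}(M_k+c)$. Thus $c=-M_k$, and (A) is proved.

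Next we derive (11) for $L\ge3$. The coefficient of $z$ in $U_3U_1^{-1}$ is
$$\frac1{L-2}\sum_{s=3}^LK_s-\frac1L\sum_{s=1}^LK_s=-\frac HL+\sum_{l=1}^{L-1}\frac{2l-L}{L(L-2)}\,h_{1+l}.$$
On ${\cal U}_0$ we have $L\Pi h_1h_{1+l}=\sum_jh_jh_{j+l}$. Terms on disjoint bonds commute, so the contributions of $l$ and $L-l$ cancel unless $l=1$ or $L-1$. We are left with
$$Q_1=-(H^2+J)/L.$$
The first two conditions read $HP=0$ and $JP=LHp_1$, which is (11).

For $L=3$ there are no further conditions. This explains the example of [2]. There $h|ab\rangle=w_{ab}(|ba\rangle-|ab\rangle)$ with $w_{12}=w_{21}=-w_{31}=-w_{32}=\alpha$ and $w_{13}=w_{23}=0$, and $H$ vanishes on ${\cal U}_0$. For the antisymmetric state $\varphi$ one finds, summing over the permutations $abc$ of $123$,
$$J\varphi=\sum_{abc} w_{ac}(w_{bc}-w_{ab})\,\varphi=-6\alpha^2\varphi\neq0.$$

We turn to (B). All we shall use is that $P$ lies in a subspace $\cal C$ with
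$$T{\cal C}={\cal C},\qquad h_j\,{\cal C}\subset H\,{\cal C}\subset{\cal C}\quad\text{for all }j. \tag{18}$$
For stochastic $h$, let $\cal C$ be spanned by the recurrent configurations, i.e. those in the closed communicating classes of the Markov chain. This space is $T$-invariant and contains the kernel of $H$. Off-diagonal elements of different $h_j$ cannot cancel, so each $h_j$ maps the span of a closed class into itself. Its image consists of vectors whose components add up to zero. On the same span $H$ has a one-dimensional kernel, so its image is the whole space of such vectors. This proves (18).

For nearest neighbour interaction put ${\cal C}_0={\cal C}\cap{\cal U}_0$. By (7) and (18), every $Q_n$ maps ${\cal C}_0$ into $\Pi h_1{\cal C}\subset H{\cal C}_0$. Starting from $v_0=P$, we can therefore solve
$$Hv_k=-\sum_{n=1}^kQ_nv_{k-n},\qquad k=1,\dots,L-2,$$
successively in ${\cal C}_0$. Then $p(z)=\sum_kv_kz^k$ satisfies (10), as required.

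For range $r$ we construct the trace-like function directly. Each $X$ now covers a rod of $r-1$ sites, and $S$ is the set of left ends of non-overlapping rods on the ring. It suffices to find states $P_S$ with $P_\emptyset=P$ which obey (12), and obey (13) whenever the rods of $R$ leave the sites $j,\dots,j+r-1$ free. The arrangements with no rod across the bond $(L,1)$ then give the values of a trace-like function on (4).

Suppose that such $P_S\in{\cal C}$ have been found for $|S|<k$. If $k(r-1)>L$ we are done. If $k(r-1)=L$, no equation (13) involves $k$ rods and we put $P_S=0$. Otherwise let $\Lambda$ be the set of $s\in\mathbb Z^k$ with $s_{i+1}-s_i\ge r-1$ for all $i$, where $s_{k+1}=s_1+L$. A *step* increases one $s_i$ by 1 within $\Lambda$. We give it the weight $h_{s_i}P_R$, where $R$ describes the other rods modulo $L$.

If $s\le t$ componentwise, a sequence of steps leads from $s$ to $t$. For if a rod with $s_i<t_i$ is blocked, then also $s_{i+1}<t_{i+1}$, and not all rods can be blocked.

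If two rods at $j$ and $l$ can both move, they can do so in either order, and $h_j,h_l$ act on disjoint sites. With $R$ denoting the remaining rods, the two total weights differ by
$$h_j(P_{R\cup l}-P_{R\cup(l+1)})-h_l(P_{R\cup j}-P_{R\cup(j+1)})=[h_j,h_l]P_R=0 .$$
By the usual diamond argument, i.e. induction on the number of steps, the total weight $\omega(s,t)$ does not depend on the path. Any two points of $\Lambda$ have a common upper bound. For fixed $s^0$, the state $F(s)=\omega(s,t)-\omega(s^0,t)$ is therefore independent of $t\ge s,s^0$. Each step decreases $F$ by its weight.

Two points of $\Lambda$ describe the same arrangement exactly when they are related by a power of $\theta s=(s_2,\dots,s_k,s_1+L)$. Since $\theta$ preserves the weights, $M=F(s)-F(\theta s)$ is independent of $s$. Shifting all rods by one site multiplies the weights by $T$, so $TM=M$. By (18), $M=Hv$ for some $v\in{\cal C}_0$.

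On a path from $s$ to $\theta s$ each $h_j$ occurs exactly once. For $k=1$ this gives $M=HP=0$. For $k\ge2$ we subtract $v$ from all $P_R$ with $|R|=k-1$. This respects the equations already solved and changes $M$ to $M-Hv=0$. Now $F$ depends only on the arrangement and solves (13). The average
$$P_S=L^{-1}\sum_{n=1}^LT^{-n}F(S+n)$$
lies in $\cal C$ and solves (12) as well. This completes the induction and the proof of (B).

Like the theorem of [1], statement (B) asserts existence and does not give the stationary weights in closed form. We also note that (18) holds for the whole space if $H$ has a one-dimensional kernel and some non-zero left vector is annihilated by every $h_j$. The conclusion of (B) therefore extends to translation invariant sums of local Lindblad generators with a unique steady state.

Finally we prove (C), by solving the conditions for one-particle states. Label the states of a site by $0,1,\dots,m-1$, regard 0 as empty, and let $h$ conserve the number of occupied sites. For $v\in\mathbb C^{m-1}$ write
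$$h|00\rangle=\varepsilon|00\rangle,\qquad h|v,0\rangle=|A_1v,0\rangle+|0,B_-v\rangle,\qquad h|0,v\rangle=|B_+v,0\rangle+|0,A_2v\rangle .$$
Let $D$ and $X$ now denote the columns of generators with non-zero index. The relations (1) with at most one particle are
$$\begin{aligned}X_0D_0-D_0X_0&=\varepsilon D_0^2,\\ XD_0-DX_0&=A_1DD_0+B_+D_0D,\\ X_0D-D_0X&=B_-DD_0+A_2D_0D .\end{aligned}\tag{19}$$
Consider $P(v)=\sum_{j=1}^LT^j|v,0,\dots,0\rangle$ and $1\le d\le L-1$. The proof of (A) shows that a state fulfils the first $d$ conditions if and only if (12) and (13) can be solved for $|S|\le d$. So we need $tr$ only on monomials with at most $d$ generators of type $X$. Since the relations conserve the particle number, we may take $tr$ to vanish unless there is exactly one particle. By cyclic invariance we put this particle first.

To a word $w$ in $D_0,X_0$ assign the polynomial $f_w(\lambda)=\prod_s(\lambda-\varepsilon s)$, where $s$ runs over the positions of $X_0$ in $w$. This assignment respects the first relation in (19). That relation reduces all words of a given length to the words $X_0^kD_0^{\,l}$, whose polynomials have distinct degrees. Its general solution on words of length $L-1$ is thus
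$$tr(Dw)=\phi[f_w],\qquad tr(Xw)=\chi[f_w].$$
Here $\phi$ and $\chi$ are linear maps into $\mathbb C^{m-1}$, defined on polynomials of degree at most $d$ and $d-1$ respectively, and $\phi[1]=v$.

Multiply the other two relations from the right by a word of length $L-2$ with polynomial $f$, and apply $tr$. With $f_\pm(\lambda)=f(\lambda\pm\varepsilon)$ we get
$$\begin{aligned}\chi[f_-]-\phi[(\lambda-\varepsilon)f_-]&=A_1\phi[f_-]+B_+\phi[f],\\ \phi[(\lambda-(L-1)\varepsilon)f]-\chi[f]&=B_-\phi[f_-]+A_2\phi[f]\end{aligned}$$
for all $f$ of degree at most $d-1$. The first equation defines $\chi$. The second then becomes
$$\big((L-2)\varepsilon+A_1+A_2\big)\phi[f]+B_+\phi[f_+]+B_-\phi[f_-]=0 .$$
Insert for $f$ the Taylor coefficients of $e^{z\lambda}$ and put $\Phi(z)=\sum_k\phi[\lambda^k]z^k/k!$. We conclude that $P(v)$ fulfils the first $d$ conditions if and only if
$$B(\varepsilon z)\,\Phi(z)=O(z^d),\qquad B(x)=(L-2)\varepsilon+A_1+A_2+B_+e^{x}+B_-e^{-x}, \tag{20}$$
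has a solution with $\Phi(0)=v$. The matrix $B(x)$ is the one-particle Hamiltonian continued to imaginary momentum. The way in which $z$ enters resembles the energy-twisted boundary conditions of [10].

For (i), take $m=d+1$ and the real symmetric $d\times d$ matrices $E_{ab}=\delta_{a+b,d+1}$ and $G_{ab}=\delta_{a+b,d+2}$. Put
$$\varepsilon=1,\qquad A_1=A_2=\tfrac12\big(G-(L-2)\big),\qquad B_\pm=\pm\tfrac i2E,$$
and let $h$ vanish on doubly occupied bonds. Then $h$ is Hermitian and $B(z)=G+yE$ with $y=i\sinh z$. The components of $B\Phi$ are $y\Phi_b+\Phi_{b+1}$ for $b=1,\dots,d$, where $\Phi_{d+1}=0$. The choice $\Phi_b=(-y)^{b-1}$ solves (20) with $v=(1,0,\dots,0)$. On the other hand, $B\Phi=O(z^{d+1})$ implies $y^d\Phi_1=O(z^{d+1})$ and hence $\Phi_1(0)=0$. This proves (i). In particular, the exponent $L-1$ in (10) cannot be lowered.

For (ii), let $m=2$, let $\sf P$ exchange the two sites and let $n=|1\rangle\langle1|$. For real $\kappa$ and small $\eta>0$ take
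$$h=1-{\sf P}+\eta\Big[n\otimes n-\frac{n\otimes1+1\otimes n}{2(L-1)}+\frac1{L(L-1)}+i\kappa\big(|10\rangle\langle01|-|01\rangle\langle10|\big)\Big]. \tag{21}$$
In this case
$$\varepsilon=\frac{\eta}{L(L-1)}\ne0,\qquad B(x)=2-2\cosh x+2i\eta\kappa\sinh x .$$
Since $B(0)=0$, the state $\Omega=\sum_jT^j|10\dots0\rangle$ has energy zero.

At $\eta=0$, $H$ is the Heisenberg ferromagnet. In each sector of $N$ particles its lowest eigenvalue is zero and simple, and the eigenvector is the uniform superposition of all configurations. The $\kappa$ term has zero expectation in these states. First order perturbation theory gives the lowest eigenvalue
$$\eta\,\frac{N(N-1)-N+1}{L-1}+O(\eta^2)=\eta\,\frac{(N-1)^2}{L-1}+O(\eta^2).$$
Thus $\Omega$ is the unique ground state for small $\eta$. By (20), it is a matrix product state only if $B$ has a zero of order at least $L-1$ at $x=0$. For $\kappa\ne0$ the order is 1, which is too small for all $L\ge3$. For $\kappa=0$, where (21) is an XXZ chain in a field, the order is 2, which is too small for all $L\ge4$. This proves (ii). The case $m=2$, $L=3$ is the smallest possible, because for $L=2$ condition (10) is just $HP=0$, and for $m=1$ a zero energy state requires $h=0$.

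In these examples $h$ depends on $L$. For (iii), let
$$g=a|10\rangle\langle01|+\bar a|01\rangle\langle10|,\qquad a=e^{i\pi/4},$$
and take two copies of the two-state chain with $h=g\otimes1-1\otimes g$. The state $\Omega$ is an eigenstate of $\sum_jg_j$, so $P=\Omega\otimes\Omega$ has energy and momentum zero. Let $|j\rangle$ denote a single particle at site $j$. For $L\ge3$ we have on one-particle states
$$[g_j,g_{j+1}]=a^2|j\rangle\langle j+2|-\bar a^2|j+2\rangle\langle j| .$$
The currents of the two copies add, so $JP=2(a^2-\bar a^2)P=4iP$. Since $H$ is Hermitian and $HP=0$, this state is not in the image of $H$. Hence (11) fails for every $L\ge3$, which completes the proof of the theorem.
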